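# A short martingale proof of the Roueff–von Sachs bounds for locally stationary Hawkes processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roueff and von Sachs bounded the bias and variance of kernel estimators of the local mean density and the local Bartlett spectrum of a locally stationary Hawkes process. We give a short proof of all three of their main theorems. A pointwise bound on a resolvent controls linear statistics of the process. Applying the martingale representation of a linear statistic twice controls their squares. The only probabilistic results we quote are the martingale isometry and the Burkholder–Davis–Gundy inequality. The proof also allows polynomial instead of exponential decay, removes a bandwidth restriction, and sharpens the variance bound.

## 1. Setting and result

### The model

Let $\nu:\mathbb R\to[0,\infty)$ and $p:\mathbb R^2\to[0,\infty)$ be Borel, with $p(x;u)=0$ for $x\le0$. For $T\ge1$, the locally stationary Hawkes process $N=N_T$ of [RSS] and [RS, §2.2] is a simple point process on $\mathbb R$ with predictable intensity

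$$
\lambda(t)=\nu(t/T)+\int k(t,s)\,N(ds),\qquad k(t,s)=p(t-s;t/T),\tag{1}
$$

and bounded mean density $m(t)=\mathbb E\lambda(t)$. We use only these properties of $N$. We write $N(h)=\int h\,dN$.

Fix $\beta\in(0,1]$, $\zeta\in(0,1)$ and $B<\infty$. The following hypotheses are to hold for all $x,u,u'$.

* **(H)** $\nu(u)\le B$, $\ |\nu(u)-\nu(u')|\le B|u-u'|^\beta$, and $|p(x;u)-p(x;u')|\le\xi(x)|u-u'|^\beta$, where $\int\xi\le B$.
* **(D₀)** $\int p(x;u)\,dx\le\zeta$ and $\int|x|^\beta p(x;u)\,dx\le B$.
* **(D)** $\int v(x)p(x;u)\,dx\le\zeta$ and $v(x)p(x;u)\le B$, where $v(x)=(1+d|x|)^\alpha$ for some $d>0$ and $\alpha>2$.

Condition (D) implies (D₀) after enlarging $B$. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the constants in the hypotheses in force and on the kernels $w,q$ below.

Let $\mathcal Fh(\omega)=\int h(s)e^{-i\omega s}ds$ and $P_u=\mathcal F[p(\cdot\,;u)]$. The local mean density and the local Bartlett spectral density are

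$$
\mu(u)=\frac{\nu(u)}{1-\int p(x;u)\,dx},\qquad
\gamma(u;\omega)=\frac{\mu(u)}{2\pi\,|1-P_u(\omega)|^2}.
$$

### The estimators

Let $w:\mathbb R\to[0,\infty)$ and $q:\mathbb R\to\mathbb C$ be bounded and compactly supported. Put $Q=\mathcal Fq$, and assume $\int w=\int|Q|^2=1$. Given $u_0,\omega_0\in\mathbb R$ and bandwidths $b_1,b_2\in(0,1]$, set

$$
W(t)=\frac1{Tb_1}\,w\Big(\frac{t-Tu_0}{Tb_1}\Big),\qquad
f(s)=b_2^{1/2}e^{i\omega_0s}q(b_2s),\qquad f_t=f(\cdot-t).
$$

The estimators of [RS] are

$$
\hat\mu=N(W),\qquad
\hat\gamma=\int|N(f_t)|^2\,W(t)\,dt-\Big|\int N(f_t)\,W(t)\,dt\Big|^2 .
$$

The frequency-smoothed spectrum is

$$
\gamma_{b_2}=\int|\mathcal Ff(\omega)|^2\gamma(u_0;\omega)\,d\omega=\int|Q(y)|^2\gamma(u_0;\omega_0+b_2y)\,dy .
$$

Finally, put

$$
\varepsilon=(Tb_1b_2)^{-1},\qquad \eta=b_1^{2\beta}b_2^{-1}.
$$

**Theorem.** *Assume (H). The following bounds are uniform in $T\ge1$, $b_1,b_2\in(0,1]$ and $u_0,\omega_0\in\mathbb R$.*

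**(a)** *Under (D₀), $|\mathbb E\hat\mu-\mu(u_0)|\lesssim b_1^\beta+T^{-\beta}$. Under (D), $\operatorname{Var}\hat\mu\lesssim(Tb_1)^{-1}$.*

**(b)** *Under (D), if $Tb_1b_2\ge1$, then*

$$
|\mathbb E\hat\gamma-\gamma_{b_2}|\lesssim b_1^\beta+\eta+\varepsilon,\qquad
\operatorname{Var}\hat\gamma\lesssim\varepsilon(1+\eta).
$$

**(c)** *Under (D), if $\int y^2|Q(y)|^2dy<\infty$ and $\int y|Q(y)|^2dy=0$, then*

$$
|\gamma_{b_2}-\gamma(u_0;\omega_0)|\lesssim b_2^2 .
$$

With $b_1=T^{-2/(5\beta+2)}$ and $b_2=T^{-\beta/(5\beta+2)}$, parts (b) and (c) give the mean-square error bound $T^{-4\beta/(5\beta+2)}$ of [RS].

## 2. Previous results and what is new

**The results of Roueff and von Sachs.** The best bounds previously known to us are Theorems 1–3 of [RS]; we follow the numbering of the arXiv version. They assume (H) and their condition (LS-1), which is (D) with the weight $e^{d|x|}$. For the bias of $\hat\mu$ they replace (LS-1) by (D₀) and boundedness of $p$. They obtain:

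* parts (a) and (c);
* the bias bound in (b), under the extra restriction $b_1\log T\le1$;
* the variance bound $\operatorname{Var}\hat\gamma\lesssim\varepsilon+\eta^2$.

Our theorem contains all of these, with the same uniformity in the parameters. Indeed, (LS-1) implies (D) because $e^{d|x|}\ge(1+d|x|/3)^3$, and $\varepsilon\eta\le\varepsilon+\eta^2$ when $\varepsilon\le1$. Condition (D) also covers every $p(x;u)\le C(1+|x|)^{-\kappa}$ with $\kappa>3$ and $\sup_u\int p(x;u)\,dx<1$: take $2<\alpha<\kappa-1$ and $d$ small.

Three conventions need a comment.

1. In (LS-1) the bound $vp\le B$ is required only for almost every $x$. Replacing $p$ by $\min(p,B/v)$ makes it hold everywhere. This preserves (H), $\mu$ and $\gamma$, and changes $\lambda$ only on a $dt\otimes d\mathbb P$-null set.
2. Condition (K-2) of [RS] is printed as $\|q\|_2=\sqrt{2\pi}$ but used as $\|Q\|_2=1$, which means $\|q\|_2=1/\sqrt{2\pi}$. We adopt the latter. The normalisation matters only in (c).
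3. Causality of $p$ is announced in the introduction of [RS] but not listed among the hypotheses for the bias of $\hat\mu$. Our proof of that bound uses only the mean equation (4) below. That equation also holds for the cluster process with non-causal $p$, by summing over generations.

**The earlier proof.** We know of no proof of these theorems other than the original one. For the bias, [RS] imports moment approximations derived from Laplace functionals in [RSS]. It refines them by comparing four fixed-point equations in weighted norms, with a truncation at distance proportional to $T$. For the variance, it proves exponential moment bounds for counts and cluster lengths, deduces a weak-dependence estimate, applies a moment inequality for dependent sequences, and compares $\hat\gamma$ with an exactly centred statistic.

**Related methods.** The martingale representation used in Lemma 2 is known; see [BDM, Proposition 1] and [BDHM] for time-invariant kernels. Mammen [M, Lemma 4] extended it to compactly supported time-varying kernels with $\int\sup_up(x;u)\,dx<1$. Deschatre, Gruet and Lotz [DGL] use martingale methods for separable kernels under the same integral condition. That condition allows domination by a stationary Hawkes process, and it does not follow from the hypotheses of [RS]. It fails, for example, for

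$$
p(x;u)=\tfrac34\big(\cos^2(u)\,\mathbf 1_{(0,1]}(x)+\sin^2(u)\,\mathbf 1_{(1,2]}(x)\big).
$$

In the stationary case, Tang, Kresin, Baeumer and Wang [TKBW] control spectral statistics through the tree expansion of cumulants in [JHR].

**What is new.** The contribution is the proof, which has two main steps.

* Lemma 1 dominates the *resolvent* by a fixed convolution operator, through a one-line induction. Submultiplicative weights are a classical device for Volterra equations [GLS]. Here they remove the need for truncation or for a dominating process.
* Lemma 3 writes the centred *square* of a linear statistic as a single martingale integral with an explicit envelope. The isometry then replaces the whole weak-dependence argument.

No Laplace functionals, cluster estimates, mixing bounds or cumulant expansions are needed. The three strengthenings of the statement require no additional argument.

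## 3. Proof

The hypotheses are invariant under time shifts, so we take $u_0=0$. We assume (H) and (D), except that Lemma 4 needs only (H) and (D₀).

Let $\mathcal B$ be the space of bounded integrable Borel functions $\mathbb R\to\mathbb C$. We write $\|h\|_r$ for the $L^r(\mathbb R)$ norm, with $\|h\|_\infty=\sup|h|$. For a random variable, $\|X\|_{(r)}=(\mathbb E|X|^r)^{1/r}$ and $\operatorname{Var}X=\mathbb E|X-\mathbb EX|^2$. Put

$$
\theta(s)=\Big(\frac{1+|s|}{T}\Big)^{\beta},\qquad M(ds)=N(ds)-\lambda(s)\,ds .
$$

We use two textbook facts. Let $H,H'$ be predictable, with $\mathbb E\int(|H|+|H|^2)\lambda\,ds<\infty$ and likewise for $H'$. Then $M(H)=\int H\,dM$ converges absolutely almost surely and has mean zero, and

$$
\mathbb E\big[M(H)\overline{M(H')}\big]=\int\mathbb E\big[H(s)\overline{H'(s)}\lambda(s)\big]\,ds,\tag{2}
$$

$$
\|M(H)\|_{(4)}^2\le C\,\|N(|H|^2)\|_{(2)},\tag{3}
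$$

with $C$ universal. These are the martingale isometry [Br, Chs. II–III] and the Burkholder–Davis–Gundy inequality [P, Ch. IV, Theorem 48]. They hold for any simple point process with an intensity. The versions on $\mathbb R$ follow from those on $(-n,\infty)$ by letting $n\to\infty$.

In particular $\mathbb EN(h)=\int hm$, and taking expectations in (1) gives

$$
m(t)=\nu(t/T)+\int k(t,s)m(s)\,ds .\tag{4}
$$

Since $m$ is bounded, it follows that $m\le B/(1-\zeta)$.

### 3.1. The resolvent

For $h\in\mathcal B$ define

$$
Kh(s)=\int h(t)k(t,s)\,dt,\qquad
Sh(s)=|h(s)|+\frac{B}{1-\zeta}\int_0^\infty\frac{|h(s+x)|}{v(x)}\,dx .
$$

Thus $Sh$ is the convolution of $|h|$ with a fixed positive measure, and $|h|\le Sh\le S^2h$. We have $\int_0^\infty(1+x)v(x)^{-1}dx<\infty$, and $\theta(s)\le(1+x)\theta(s+x)$ for $x\ge0$. So Minkowski's inequality gives

$$
\|Sh\|_r\lesssim\|h\|_r\quad(1\le r\le\infty),\qquad \|\theta\,Sh\|_2\lesssim\|\theta h\|_2 .\tag{5}
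$$

**Lemma 1.** *For $h\in\mathcal B$ we have $\sum_{n\ge0}K^n|h|\le Sh$. Hence $Rh:=\sum_{n\ge0}K^nh$ belongs to $\mathcal B$ and satisfies $|Rh|\le Sh$ and $Rh-KRh=h$.*

*Proof.* We have $K^nh(s)=\int h(t)k_n(t,s)\,dt$, where $k_1=k$ and $k_{n+1}(t,s)=\int k(t,r)k_n(r,s)\,dr$. We claim that

$$
v(t-s)\,k_n(t,s)\le B\zeta^{n-1}.
$$

For $n=1$ this is part of (D). Since $v(x+y)\le v(x)v(y)$, the induction step is

$$
v(t-s)k_{n+1}(t,s)\le\int v(t-r)k(t,r)\cdot v(r-s)k_n(r,s)\,dr\le\zeta\cdot B\zeta^{n-1}.
$$

Now sum over $n\ge1$, noting that $k_n(t,s)=0$ for $t\le s$. The remaining assertions follow from (5) and dominated convergence. ∎

### 3.2. Linear statistics

**Lemma 2.** *For $h\in\mathcal B$,*

$$
N(h)-\mathbb EN(h)=M(Rh),\qquad \operatorname{Var}N(h)=\int|Rh|^2m\lesssim\|h\|_2^2 .\tag{6}
$$

*Moreover, for $t\in\mathbb R$ and $g\in\mathcal B$,*

$$
\|\lambda(t)\|_{(2)}\lesssim1,\qquad \|M(g)\|_{(4)}\lesssim\|g\|_2+\|g\|_\infty .\tag{7}
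$$

*Proof.* Take $g=Rh$. Since $\mathbb E\int|g|\lambda<\infty$, Fubini's theorem and (1) give $N(Kg)=\int g(t)(\lambda(t)-\nu(t/T))\,dt$ almost surely. Therefore

$$
N(h)=N(g)-N(Kg)=M(g)+\int g(t)\nu(t/T)\,dt .
$$

The last term is deterministic, so (6) follows from (2), Lemma 1 and (5).

Consequently $\|N(h)\|_{(2)}\lesssim\|h\|_1+\|h\|_2$ for all $h\in\mathcal B$. Taking $h=k(t,\cdot)$, for which $\|h\|_1\le1$ and $\|h\|_2^2\le B$, proves the first bound in (7). For arbitrary $g\in\mathcal B$, taking $h=|g|^2$ and using (3) gives $\|M(g)\|_{(4)}^2\lesssim\|g\|_2^2+\|g\|_2\|g\|_\infty$. ∎

### 3.3. Squares of linear statistics

**Lemma 3.** *For $j=1,2$ let $h_j\in\mathcal B$ and $c_j\in\mathbb C$. Put $Z_j=N(h_j)-c_j$ and $a_j=|\mathbb EZ_j|+\|h_j\|_2+\|h_j\|_\infty$. Then*

$$
\big|\operatorname{Cov}(|Z_1|^2,|Z_2|^2)\big|\lesssim a_1a_2\int S^2h_1(s)\,S^2h_2(s)\,ds .
$$

*Proof.* Drop the index and put $g=Rh$, so that $Z=\mathbb EZ+M(g)$. The process

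$$
X(s)=\mathbb EZ+M\big(g\mathbf 1_{(-\infty,s)}\big)
$$

is adapted and left-continuous, hence predictable. By (7), Lemma 1 and (5), $\|X(s)\|_{(4)}\lesssim a$.

Split the absolutely convergent double integral $|M(g)|^2=\iint\overline{g(r)}g(s)\,M(dr)M(ds)$ into the regions $r<s$, $r>s$ and $r=s$. The first two contributions are complex conjugates. The diagonal contributes $N(|g|^2)$, because $N$ is simple. Hence

$$
|Z|^2=|\mathbb EZ|^2+2\operatorname{Re}\int\overline{X(s)}\,g(s)\,M(ds)+N(|g|^2).
$$

Apply (6) a second time, now to $|g|^2\in\mathcal B$. This yields

$$
|Z|^2=\text{constant}+M(H),\qquad H=2\operatorname{Re}(\overline Xg)+R(|g|^2).
$$

By Lemma 1, $|g|\le Sh\le S^2h$ and $0\le R(|g|^2)\le\|g\|_\infty S^2h$. Since $\|g\|_\infty\lesssim a$, we obtain

$$
\|H(s)\|_{(4)}\lesssim a\,S^2h(s).
$$

As $S^2h\in L^1\cap L^2$ and $\|\lambda(s)\|_{(2)}\lesssim1$, Hölder's inequality shows that $\mathbb E\int(|H|+H^2)\lambda\,ds<\infty$. So (2) applies, and Hölder's inequality gives

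$$
\big|\operatorname{Cov}(|Z_1|^2,|Z_2|^2)\big|
\le\int\|H_1(s)\|_{(4)}\|H_2(s)\|_{(4)}\|\lambda(s)\|_{(2)}\,ds
\lesssim a_1a_2\int S^2h_1\,S^2h_2 .\qquad∎
$$

### 3.4. Freezing the coefficients

**Lemma 4.** *Under (H) and (D₀), $|m(t)-\mu(0)|\lesssim\theta(t)$ for all $t$.*

*Proof.* The numerator and denominator of $\mu$ are bounded and $\beta$-Hölder, and the denominator is at least $1-\zeta$. Hence $|\mu(u)-\mu(u')|\lesssim|u-u'|^\beta$.

By definition, $\mu(t/T)=\nu(t/T)+\int k(t,s)\mu(t/T)\,ds$. Subtracting this from (4) shows that the finite number $\Delta=\sup_t|m(t)-\mu(t/T)|$ satisfies

$$
\Delta\le\sup_t\int k(t,s)\big(\Delta+|\mu(s/T)-\mu(t/T)|\big)\,ds\le\zeta\Delta+CT^{-\beta}.
$$

Thus $\Delta\lesssim T^{-\beta}$, and $|m(t)-\mu(0)|\lesssim T^{-\beta}+|t/T|^\beta\lesssim\theta(t)$. ∎

**Lemma 5.** *For compactly supported $h\in\mathcal B$,*

$$
\Big|\operatorname{Var}N(h)-\int|\mathcal Fh(\omega)|^2\gamma(0;\omega)\,d\omega\Big|\lesssim\|h\|_2\|\theta h\|_2 .
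$$

*Proof.* Put $g=Rh$. By Lemma 1 and (5), $\|g\|_2\lesssim\|h\|_2$ and $\|\theta g\|_2\lesssim\|\theta h\|_2$. By (6), Lemma 4 and the Cauchy–Schwarz inequality,

$$
\big|\operatorname{Var}N(h)-\mu(0)\|g\|_2^2\big|\lesssim\int\theta|g|^2\lesssim\|h\|_2\|\theta h\|_2 .\tag{8}
$$

As in [RS, Appendix B], compare $K$ with the frozen operator $K_0g(s)=\int p(x;0)g(s+x)\,dx$. By (H), the error $\rho=Kg-K_0g$ satisfies

$$
|\rho(s)|\le\int\xi(x)\,\theta(s+x)\,|g(s+x)|\,dx,
$$

so $\|\rho\|_2\le B\|\theta g\|_2\lesssim\|\theta h\|_2$.

Taking Fourier transforms in $g-K_0g=h+\rho$ gives $(1-\overline{P_0})\,\mathcal Fg=\mathcal Fh+\mathcal F\rho$. Put $G=\mathcal Fh/(1-\overline{P_0})$. Since $|1-P_0|\ge1-\zeta$, Plancherel's theorem gives

$$
\|\mathcal Fg-G\|_2\lesssim\|\theta h\|_2,\qquad \|\mathcal Fg\|_2+\|G\|_2\lesssim\|h\|_2 .
$$

Therefore

$$
\Big|\mu(0)\|g\|_2^2-\int|\mathcal Fh|^2\gamma(0;\cdot)\Big|
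=\frac{\mu(0)}{2\pi}\,\Big|\|\mathcal Fg\|_2^2-\|G\|_2^2\Big|\lesssim\|h\|_2\|\theta h\|_2 .
$$

Combine this with (8). ∎

### 3.5. Proof of the theorem

**Part (a).** By Lemma 4, $|\mathbb E\hat\mu-\mu(0)|\lesssim\int W\theta\lesssim b_1^\beta+T^{-\beta}$. By (6), $\operatorname{Var}\hat\mu\lesssim\|W\|_2^2\lesssim(Tb_1)^{-1}$.

**Part (b).** By scaling, $\|f\|_2+\|f\|_\infty\lesssim1$ and $\|f\|_1\lesssim b_2^{-1/2}$. Put $\varphi=S^2f$, so that $S^2f_t=\varphi(\cdot-t)$. The convolution form of $S$, Young's inequality and (5) give

$$
|f*W|\le S^2(f*W)\le\varphi*W,\qquad
\|\varphi*W\|_2^2\le\|\varphi\|_1^2\|W\|_2^2\lesssim\varepsilon .\tag{9}
$$

Below, $t$ ranges over the support of $W$. Since $1\le b_2^{-1}\le Tb_1$, every $s$ in the support of $f_t$ satisfies $1+|s|\lesssim Tb_1$. Thus

$$
\theta\lesssim b_1^\beta\quad\text{on the support of }f_t .\tag{10}
$$

Set

$$
c=\mu(0)\int f,\qquad Z_t=N(f_t)-c,\qquad Y=\int Z_t\,W(t)\,dt=N(f*W)-c .
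$$

The estimator $\hat\gamma$ is the variance of $t\mapsto N(f_t)$ under the probability density $W$. Subtracting $c$ does not change it, so

$$
\hat\gamma=\int|Z_t|^2\,W(t)\,dt-|Y|^2 .\tag{11}
$$

We have $\mathbb EZ_t=\int f_t\,(m-\mu(0))$, and $\mathbb EY$ is an average of these numbers. Lemma 4 and (10) therefore give

$$
|\mathbb EZ_t|^2+|\mathbb EY|^2\lesssim b_1^{2\beta}\|f\|_1^2\lesssim\eta .\tag{12}
$$

*Bias.* By (11),

$$
\mathbb E\hat\gamma-\gamma_{b_2}
=\int\big(\operatorname{Var}N(f_t)-\gamma_{b_2}\big)W(t)\,dt
+\Big(\int|\mathbb EZ_t|^2W(t)\,dt-|\mathbb EY|^2\Big)-\operatorname{Var}Y .
$$

Since $|\mathcal Ff_t|=|\mathcal Ff|$, the first term is $O(b_1^\beta)$ by Lemma 5 and (10). The second is $O(\eta)$ by (12). The third is $O(\varepsilon)$ by (6) and (9).

*Variance.* We have $\|f*W\|_r\le\|f\|_r$ for $r=2,\infty$. So by (12), the quantity $a$ of Lemma 3 satisfies $a^2\lesssim1+\eta$ for $Y$ and for every $Z_t$. Their fourth moments are bounded uniformly in $t$ by (6) and (7), which justifies Fubini's theorem below. Lemma 3 and (9) give

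$$
\begin{aligned}
\operatorname{Var}\int|Z_t|^2W(t)\,dt
&\lesssim(1+\eta)\iiint\varphi(s-t)\varphi(s-t')W(t)W(t')\,ds\,dt\,dt'\\
&=(1+\eta)\|\varphi*W\|_2^2\lesssim(1+\eta)\,\varepsilon,
\end{aligned}
$$

and

$$
\operatorname{Var}|Y|^2\lesssim(1+\eta)\|S^2(f*W)\|_2^2\lesssim(1+\eta)\,\varepsilon .
$$

By (11), $\operatorname{Var}\hat\gamma$ is at most twice the sum of these two variances.

**Part (c).** By (D), $\int(1+x^2)p(x;0)\,dx\lesssim1$. Hence $P_0$ is twice continuously differentiable, with $|P_0'|+|P_0''|\lesssim1$. As $|P_0|\le\zeta<1$ and $\mu(0)\lesssim1$, it follows that $|\partial_\omega^2\gamma(0;\omega)|\lesssim1$ for all $\omega$. By Taylor's formula,

$$
\big|\gamma(0;\omega_0+b_2y)-\gamma(0;\omega_0)-b_2y\,\partial_\omega\gamma(0;\omega_0)\big|\lesssim b_2^2y^2 .
$$

Integrating against the probability density $|Q(y)|^2$, which has mean zero and finite second moment, proves (c). ∎
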